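# Resonant superalgebras with any number of supercharges and supergravity theories in three spacetime dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the three-dimensional superalgebras built from the Lorentz generator, further Lorentz vectors and $\mathcal N$ spinor charges, with no bound on the number of generators and no ansatz for the structure constants. For $\mathcal N=1$ we find all supersymmetric extensions of every bosonic algebra of this kind. The $JPZ+Q$ content gives exactly six superalgebras up to isomorphism. For arbitrary $\mathcal N$ we consider the extensions with a non-degenerate invariant tensor. We determine exactly which bosonic algebras have finitely many of them for every $\mathcal N$, and we list the extensions in all these cases. For the generalized Maxwell algebras they are labelled by signed partitions. Every other bosonic algebra with a non-degenerate invariant tensor has a continuous family of non-isomorphic extensions. We also give the Chern-Simons actions and study their flat limits.

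## 1. Introduction

Supergravity in three dimensions can be written as a Chern-Simons (CS) theory, determined by a superalgebra and an invariant tensor [1, 2]. Enlarging the AdS or Poincaré superalgebra is therefore a direct way to obtain new models. The standard examples are based on the Maxwell algebra [3] and the Soroka-Soroka algebra [4], which add a generator $Z_a$ to the Lorentz and translation generators $J_a$ and $P_a$. Both belong to larger families [5] produced by the semigroup expansion method [6], and more generally to the class of resonant algebras [7].

Concha, Durka and Rodríguez [8] searched for the extensions of the six $JPZ$ resonant algebras by one fermionic charge and found eight. They left open whether these are themselves resonant expansions. Durka and Graczyk [9] corrected a misprint in the algebra $B_4$, which raised the number to nine. They also extended the computer search to four vectors and two spinors, where they found 667 commutation tables. An $\mathcal N=2$ model with a scalar generator was given in [10]. Recently, Durka, Merino and Peñafiel [11] showed that three of the six bosonic algebras are isomorphic, and left general redefinitions of the generators for future work. These enumerations fix a small generator content, allow only the coefficients 0 and 1, and count tables rather than isomorphism classes.

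Here we remove all three restrictions. Our tool is a correspondence between such superalgebras and graded commutative algebras. This correspondence is the scalar-free case of a known description of superalgebras containing $\mathfrak{sl}_2$ [12, 13]. Commutative algebras have also long been used to describe interacting gravitons and gravitini [14, 15, 16]. Our contribution is the classification. The main result, Theorem 3, decides for every bosonic algebra whether its non-degenerate extensions are finite in number for each $\mathcal N$, and Propositions 5–7 list them whenever they are. The lists include, for all $\mathcal N$, every non-degenerate superalgebra with the bosonic contents studied in [8, 9]. With one more vector, continuous families appear, so that no finite search can be complete.

Section 2 reviews the expansions of the Lorentz superalgebra. Section 3 contains the classification. In Section 4 we construct the CS actions and discuss their flat limits, and Section 5 lists the questions that remain open.

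## 2. The Lorentz superalgebra and its expansions

In this section we fix our notation and recall how the familiar superalgebras arise from a single one. The Lorentz superalgebra $\mathfrak{osp}(1|2)$ reads

$$
[J_a,J_b]=\epsilon_{abc}J^c,\qquad [J_a,Q_\alpha]=\tfrac12(\gamma_a)_\alpha{}^\beta Q_\beta,\qquad \{Q_\alpha,Q_\beta\}=-(\gamma^aC)_{\alpha\beta}J_a .
$$

We denote its fermionic part by $S$ and its non-degenerate invariant form by $\kappa$, with $\kappa(J_a,J_b)=\eta_{ab}$.

Let $R=A\oplus M$ be a real, finite-dimensional, commutative and associative algebra with unit. We call it *graded* if $AA\subset A$, $AM\subset M$ and $MM\subset A$. The elements of $M$ commute; they are not Grassmann numbers. Then

$$
\mathfrak g(R)=\big(\mathfrak{so}(2,1)\otimes A\big)\oplus\big(S\otimes M\big),\qquad [X\otimes r,Y\otimes r'\}=[X,Y\}\otimes rr' \tag{1}
$$

is a superalgebra with $n=\dim A$ vectors and $\mathcal N=\dim M$ spinors. If $R$ has a graded basis that is closed under multiplication up to zero, then (1) is a reduced resonant semigroup expansion [6].

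For example, take $A=\mathbb R[x]/(x^2-\ell^{-2})$ and $M=\mathbb R\theta$, with $x\theta=\theta/\ell$ and $\theta^2=x+1/\ell$. With $P_a=J_a\otimes x$ this is the AdS superalgebra, and $\ell\to\infty$ gives the Poincaré one. The generalized Maxwell algebra $\mathfrak B_{n+1}$ corresponds to $A=\mathbb R[x]/(x^n)$, and the Soroka-Soroka algebra $\mathfrak C_4$ to $A=\mathbb R[x]/(x^3-x/\ell^2)$.

We shall use the following standard facts.

- $A$ is a product of local algebras. Its idempotents split $M$ and $\mathfrak g(R)$ accordingly.
- A local factor has the form $K\oplus\mathfrak m$, where $K=\mathbb R$ or $\mathbb C$ and the ideal $\mathfrak m$ is nilpotent. All products in this factor are $K$-bilinear.
- In a local factor every unit is plus or minus a square. For $K=\mathbb C$ it is a square, and the signs $\sigma$ below are all $+1$.
- The *socle* of a local factor is the annihilator of $\mathfrak m$. The algebra $A$ is *Frobenius* if $\tau(ab)$ is non-degenerate for some linear functional $\tau$. This happens exactly when the socle of each factor is one-dimensional over $K$.

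For a local Frobenius algebra we write the socle as $Kz$ and choose a $K$-linear $\tau$ with $\tau(z)=1$. Its real part is the corresponding real functional.

## 3. Supersymmetric extensions with arbitrary generator content

### 3.1 Requirements and main result

We consider finite-dimensional real superalgebras with a distinguished Lorentz subalgebra spanned by $J_a$. Under this subalgebra, the bosonic generators form $n$ vectors, including $J_a$ itself, and the fermionic generators form $\mathcal N$ Majorana spinors. We impose nothing else besides the super-Jacobi identities. In particular, all superalgebras of [8, 9] are included, since their resonance condition is just an additional $\mathbb Z_2$-grading of the bosonic part.

Two superalgebras are *equivalent* if they differ by a linear redefinition of the generators that fixes $J_a$. A superalgebra is *non-degenerate* if it has a non-degenerate even invariant bilinear form, so that the CS action has a non-degenerate kinetic term for its gauge fields.

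**Theorem 1.** *Every such superalgebra is $\mathfrak g(R)$ for a graded algebra $R$, and equivalences are the isomorphisms of graded algebras. The invariant tensors are*

$$
\langle X\otimes r,\;Y\otimes r'\rangle=\kappa(X,Y)\,\tau(rr'),\qquad \tau\in A^*. \tag{2}
$$

*The superalgebra is non-degenerate if and only if $A$ is Frobenius and no non-zero $u\in M$ satisfies $uM=0$.*

*Proof.* Write the bosonic and fermionic parts as $\mathfrak{so}(2,1)\otimes A$ and $S\otimes M$. Each of the couplings vector–vector–vector and vector–spinor–spinor is unique up to scale. Lorentz covariance therefore forces the brackets to have the form (1), for a commutative product whose unit corresponds to $J_a$.

Associativity of this product clearly implies the super-Jacobi identities. For the converse, take an $\mathfrak{sl}_2$ triple $E,H,F$ and spinors $Q_\pm$ of $H$-weight $\pm1$. Let $a,b,c\in A$ and $u,v,u'\in M$. The Jacobi identities give:

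| Generators | Identity |
|---|---|
| $E,E,F$ | $(bc)a=(ca)b$ |
| $E,F,Q_+$ | $(ab)u=a(bu)$ |
| $E,Q_+,Q_-$ | $a(uv)=u(av)$ |
| $Q_+,Q_+,Q_-$ | $2(uv)u'=(vu')u+(u'u)v$ |

The last identity and its cyclic permutations show that $(uv)u'$ is totally symmetric. Hence $R$ is associative. By Schur's lemma an equivalence acts only on the factors $A$ and $M$, which proves the statement on equivalences.

A Lorentz-invariant form is $\kappa\otimes B$, with $B$ symmetric. Full invariance gives $B(r,r')=B(rr',1)$, which is (2), and every form (2) is invariant. Finally, if $\tau(ab)$ is non-degenerate on $A$, then $\tau$ vanishes on no non-zero ideal. Since $uM$ is an ideal, $\tau(uM)=0$ is equivalent to $uM=0$. ∎

*Remark.* Abstract isomorphism differs from equivalence only by finitely many signs. Indeed, an isomorphism maps the Lorentz subalgebra to a subalgebra with trivial centralizer in the bosonic part. By the Levi-Malcev theorem, an inner automorphism moves this image into the Levi factor $\bigoplus_i\mathfrak{sl}_2(K_i)$. Its projection on each summand is non-zero, and is therefore conjugate to the standard embedding under $GL(2,\mathbb R)$ or $SL(2,\mathbb C)$. These conjugations extend to the superalgebra, except that a negative determinant reverses the sign of the product $M\times M\to A$ in that factor.

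The case of a single charge is now immediate.

**Proposition 2.** *The $\mathcal N=1$ extensions of $\mathfrak{so}(2,1)\otimes A$ with $\{Q,Q\}\ne0$ are given by the non-zero socle elements $q$ of the local factors of $A$ with $K=\mathbb R$. The element $q$ is defined up to positive multiples and automorphisms of $A$.*

*Proof.* For $M=\mathbb R\theta$ we have $a\theta=\chi(a)\theta$, where $\chi:A\to\mathbb R$ is a homomorphism. Put $q=\theta^2$. The only remaining associativity condition is $aq=\chi(a)q$. It says that $q$ lies in the socle of the factor selected by $\chi$. ∎

There are five real commutative unital algebras of dimension three. By the Remark, the sign of $q$ does not affect the isomorphism class. Thus the $JPZ+Q$ content gives exactly six superalgebras up to isomorphism:

| $A$ | $q$ | Superalgebra | Tables in [8, 9] |
|---|---|---|---|
| $\mathbb R^3$ | $(1,0,0)$ | $\mathfrak{osp}(1\vert2)\oplus\mathfrak{so}(2,2)$ | $\mathfrak C_4$ |
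| $\mathbb R\times\mathbb C$ | $(1,0)$ | $\mathfrak{osp}(1\vert2)\oplus\mathfrak{so}(3,1)$ | none |
| $\mathbb R\times\mathbb R[x]/(x^2)$ | $(1,0)$ | $\mathfrak{osp}(1\vert2)\,\oplus$ Poincaré | $\tilde C_4^{(2)}$ |
| $\mathbb R\times\mathbb R[x]/(x^2)$ | $(0,x)$ | $\mathfrak{so}(2,1)\,\oplus$ super-Poincaré | $B_4,\ C_4,\ \tilde C_4^{(1)}$ |
| $\mathbb R[x]/(x^3)$ | $x^2$ | non-standard Maxwell | $\mathfrak B_4$ |
| $\mathbb R[x,y]/(x,y)^2$ | $x$ | super-Poincaré with an extra vector | $\tilde B_4^{(1)},\ \tilde B_4^{(2)},\ \tilde B_4^{(3)}$ |

In every row except the second, the primitive idempotents, the monomials and $\theta$ form a basis closed under multiplication up to zero. After a redefinition of the generators, all nine known tables are therefore resonant semigroup expansions of the Lorentz superalgebra. This answers the question of [8] for these superalgebras.

For general $\mathcal N$ we need the algebras

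$$
\mathsf A_n=K[x]/(x^n),\qquad \mathsf D^{\pm}_{s+2}=K[x,y]/(xy,\;y^2\mp x^s),\quad s\ge2 .
$$

They are the Milnor algebras of the simple singularities with the same names. For odd $s$, or for $K=\mathbb C$, the sign can be absorbed.

**Theorem 3.** *Let $A$ be a Frobenius algebra. Then $\mathfrak{so}(2,1)\otimes A$ has finitely many non-degenerate supersymmetric extensions for every $\mathcal N$ if and only if each local factor of $A$ is*

$$
\mathsf A_n\ \ (n\geq 1),\qquad \mathsf D_4^\pm,\qquad\text{or}\qquad \mathsf D_{s+2}\ \text{ with } s \text{ odd}.
$$

*Otherwise, for some $\mathcal N$, there is a one-parameter family containing uncountably many non-isomorphic extensions.*

Extensions split over the local factors, and $M$ may vanish on any factor. We can therefore assume that $A$ is local. From now on, "extension" means non-degenerate extension.

One case is common to all local algebras. If some product $uv$ is a unit, then by polarization so is some square, and we can normalize it to $\theta^2=\pm1$. Associativity gives $u=\pm(u\theta)\theta$ for every $u\in M$, so $M=A\theta\cong A$. We call these the *free* extensions. All other extensions have $MM\subset\mathfrak m$.

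### 3.2 Generalized Maxwell algebras

The following lemma is the classical normal form of a nilpotent self-adjoint operator [17], in the form we need.

**Lemma 4.** *Let $M$ be a finite-dimensional $\mathsf A_n$-module with a non-degenerate symmetric $\mathsf A_n$-bilinear form $(\,,)$ with values in $\mathsf A_n$. Then $M$ is a direct sum of cyclic modules with generators $\theta_i$ and dimensions $\lambda_i\le n$ over $K$, such that*

$$
(\theta_i,\theta_j)=\sigma_i\,\delta_{ij}\,x^{\,n-\lambda_i},\qquad\sigma_i=\pm1 .
$$

*Proof.* The values of the form generate an ideal $(x^k)$. By polarization some $(\theta,\theta)$ generates it, and we normalize $(\theta,\theta)=\sigma x^k$. If $(u,\theta)=ax^k$, then $u-\sigma a\theta$ is orthogonal to $\theta$. If $ax^k=0$, then $a\theta$ is orthogonal to all of $M$, so it vanishes. Hence $M=\mathsf A_n\theta\oplus\theta^\perp$, and the first summand has dimension $n-k$. Repeat the argument on $\theta^\perp$. ∎

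**Proposition 5.** *The extensions of $\mathsf A_n$ correspond to the partitions $\lambda_1\ge\lambda_2\ge\dots$ of $\dim_KM$, with a sign $\sigma_i$ attached to each part, such that*

$$
\lambda_1\le n,\qquad \lambda_i+\lambda_j\le n\quad(i\ne j). \tag{3}
$$

*The only identifications are permutations of equal parts and, for $K=\mathbb R$, the simultaneous change $\sigma_i\to(-1)^{n-\lambda_i}\sigma_i$.*

*Proof.* Apply Lemma 4 to the product $uv$. The expression $(uv)u'$ is $A$-trilinear, so its symmetry can be tested on the generators. The only condition is $\theta_i^2\,\theta_j=0$ for $i\neq j$. This says $n-\lambda_i\ge\lambda_j$, which is (3).

The partition is the Jordan type of $x$ acting on $M$. For $K=\mathbb R$, the numbers of positive and negative parts equal to $\lambda$ are the signature of the form $\tau(x^{\lambda-1}uv)$ on $\ker x^\lambda$. An automorphism $x\to tx+\cdots$ multiplies this form by $t^{\pm(n-\lambda)}$. This gives the stated identification and no other. ∎

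Explicitly, the extensions of $\mathfrak B_{n+1}$ have generators $J^{(k)}_a$ with $0\le k<n$ and $Q^{(i,k)}_\alpha$ with $0\le k<\lambda_i$, satisfying

$$
\begin{aligned}
[J^{(k)}_a,J^{(l)}_b]&=\epsilon_{abc}J^{(k+l)c},\\
[J^{(k)}_a,Q^{(i,l)}_\alpha]&=\tfrac12(\gamma_a)_\alpha{}^\beta Q^{(i,k+l)}_\beta,\\
\{Q^{(i,k)}_\alpha,Q^{(j,l)}_\beta\}&=-\sigma_i\delta^{ij}(\gamma^aC)_{\alpha\beta}\,J_a^{(n-\lambda_i+k+l)} .
\end{aligned} \tag{4}
$$

Generators with indices out of range are zero. The first cases are:

| Bosonic algebra | Allowed partitions |
|---|---|
| Poincaré | $(2),\ (1^k)$ |
| Maxwell $\mathfrak B_4$ | $(3),\ (2,1^k),\ (1^k)$ |
| $\mathfrak B_5$ | $(4),\ (3,1^k),\ (2^j,1^k)$ |

Counting the signs, the Maxwell algebra has exactly $2\mathcal N$ inequivalent extensions for each $\mathcal N\ge1$, except for $\mathcal N=3$, where it has eight.

If a bosonic algebra is generated by $J_a$ and $P_a$, then $A$ is a quotient of $\mathbb R[x]$ and all its local factors are of type $\mathsf A$. Proposition 5 thus also covers the families $\mathfrak C_m$ and $\mathfrak D_m$ of [5].

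### 3.3 Continuous families

A local algebra with $d=\dim_K\mathfrak m/\mathfrak m^2\le1$ is of type $\mathsf A$, so let $d\ge2$. Then $z\in\mathfrak m^2$. The annihilator $\mathrm{Ann}(\mathfrak m^2)$ is the orthogonal complement of $\mathfrak m^2$ for the form $\tau(ab)$. Hence

$$
W=\mathrm{Ann}(\mathfrak m^2)/Kz
$$

has dimension $d$. We identify $W$ with $\mathrm{Ann}(\mathfrak m^2)\cap\ker\tau$. Since $\mathfrak mW\subset Kz$, the formula $ww'=(w\cdot w')z$ defines a symmetric form on $W$, possibly degenerate.

Let $U$ be a vector space over $K$, and let $\beta:U\times U\to W$ be a symmetric bilinear map such that:

1. $\beta(u,\cdot)=0$ only for $u=0$;
2. $\beta(u,v)\cdot\beta(u',v')$ is totally symmetric in its four arguments.

We write $\Phi(u)=\beta(u,u)\cdot\beta(u,u)$ for the associated quartic. Put $M=U\oplus U^*$. For $a\in\mathfrak m$, $u,v\in U$ and $\varphi,\varphi'\in U^*$, define

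$$
\begin{gathered}
au=\tau\big(a\beta(u,\cdot)\big)\in U^*,\qquad a\varphi=0,\\
uv=\beta(u,v),\qquad u\varphi=\varphi(u)z,\qquad\varphi\varphi'=0 .
\end{gathered}\tag{5}
$$

This is an extension. Indeed, $\mathfrak m^2$ acts as zero on $M$, and $a(uv)=\tau(a\beta(u,v))z=(au)v$. Condition 2 makes $(uv)u'$ symmetric. Triple products of elements of $\mathfrak m\oplus M$ with a factor in $U^*$ vanish. Non-degeneracy follows from the pairing of $U$ with $U^*$.

By condition 1, $U^*$ is exactly the subspace of $M$ killed by $\mathfrak m$. The extension therefore determines $\beta$, up to $GL(U)$, linear maps of $W$ that rescale its form, and complex conjugation.

Choose an orthogonal basis $w_i$ of $W$, with $c_i=w_i\cdot w_i$, and write $\beta(u,u)=\sum_if_i(u)w_i$. Condition 2 holds if each $f_i$ with $c_i\neq0$ is a multiple of the square of a linear form. This gives three families with a real parameter $t$.

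**(a) Two null basis vectors, $c_1=c_2=0$.** Take $\dim U=4$ and

$$
\beta(u,u)=(u_1^2+u_2^2+u_3^2+u_4^2)\,w_1+(u_2^2-u_3^2+tu_4^2)\,w_2 .
$$

The components of $\beta$ span a pencil of quadrics with four singular members. Their cross-ratio is that of $0,1,-1,t$, and is an invariant up to permutations.

**(b) Exactly one null basis vector, $c_3=0$, and $d\ge3$.** Take $\dim U=3$ and

$$
\beta(u,u)=u_1^2\,w_1+u_2^2\,w_2+u_3(u_1+tu_2)\,w_3 .
$$

The quartic $\Phi=c_1u_1^4+c_2u_2^4$ singles out the $u_3$-axis $L$ and has four distinct complex roots in $\mathbb P(U/L)$. The kernel of $\beta(L,\cdot)$ marks the further point $u_1+tu_2=0$. Only finitely many projective transformations permute the four roots, so $t$ is determined up to finitely many values.

**(c) No null basis vector, and $d\ge3$.** Take $\dim U=2$ and

$$
\beta(u,u)=u_1^2\,w_1+u_2^2\,w_2+t(u_1+u_2)^2\,w_3 .
$$

With $c=c_3t^2$ we have $\Phi=c_1u_1^4+c_2u_2^4+c(u_1+u_2)^4$. The two classical invariants of this binary quartic are

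$$
I_2=c_1c_2+c(c_1+c_2),\qquad I_3=c_1c_2c .
$$

The ratio $I_2^3/I_3^2$ is unchanged by $GL(U)$ and by rescaling $\Phi$. It is a non-constant rational function of $t$, since it has a pole at $t=0$.

In each family, a given value of $t$ is equivalent to only finitely many others. The three families cover all algebras except those with $d=2$ and a non-zero form on $W$.

These remaining algebras are of type $\mathsf D$, a special case of the stretched algebras of [18]. To see this, choose $y\in W$ with $y^2\ne0$, so that $y\notin\mathfrak m^2$. The elements of $\mathfrak m$ killed by $y$ form a hyperplane that contains $\mathfrak m^2$ but not $y$. Choose $x$ in this hyperplane and outside $\mathfrak m^2$. Then $x$ and $y$ generate $\mathfrak m$, and $xy=0$. The last non-zero power $x^s$ lies in the socle, so $s\ge2$, and after rescaling $y^2=\pm x^s$. Thus $A$ is a quotient of $\mathsf D_{s+2}^\pm$ in which the socle survives, and so $A=\mathsf D_{s+2}^\pm$.

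**(d) The algebras $\mathsf D^\pm_{s+2}$ with $s=2h\ge4$.** Take the cyclic module with generator $\theta$ defined by

$$
M=A/\mathrm{Ann}(q_t),\qquad\theta^2=q_t=x^h+ty .
$$

It is an extension, and it determines the ideal $MM=Kq_t+(x^{h+1})$ up to automorphisms of $A$.

An automorphism sends $x$ to $ax+by$ modulo $x^2$, with $a\neq0$. It preserves $\mathrm{Ann}(\mathfrak m^2)=(y,x^{s-1})$, so it sends $y$ to $a'y$ modulo $x^{s-1}$. The relation $y^2=\pm x^s$ gives $a'=\pm a^h$. Since $s-1\ge h+1$, the image of $q_t$ is $a^hq_{\pm t}$ modulo $x^{h+1}$. Hence $t^2$ is an invariant.

Together with the Remark, the families (a)–(d) prove the "only if" part of Theorem 3 and its last assertion.

### 3.4 The remaining finite cases

We first treat $\mathsf D_4^\pm$. Here $\mathfrak m^2=Kz$, and $W$ is a plane with a non-degenerate form. Every linear map of $W$ that rescales this form extends to an automorphism of $A$.

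**Proposition 6.** *Every non-free extension of $\mathsf D_4^\pm$ is $M=U\oplus U^*\oplus T$. The first two summands are as in (5). The summand $T$ is killed by $\mathfrak m$ and by $U\oplus U^*$, and it carries a non-degenerate symmetric product with values in $Kz$. Either $U=0$, or $\beta$ is one of the following:*

- *$\beta(u,u)=u_1^2\,w$, with $\dim U=1$ and $w$ non-null;*
- *$\beta(u,u)=f(u)\,w$, with $w\neq0$ null and $f$ any non-degenerate quadratic form;*
- *$\dim U=2$, and $\beta$ is determined by one of the quartics $\pm(u_1^4+u_2^4)$, $u_1^4-u_2^4$, $\mathrm{Re}\,(u_1+iu_2)^4$, $u_1^3u_2$.*

*For $K=\mathbb R$, the first quartic occurs when $W$ is definite, with the sign of $W$, and the other three occur when $W$ is indefinite. For $K=\mathbb C$, the quartics reduce to $u_1^4+u_2^4$ and $u_1^3u_2$.*

*Proof.* Since $MM\subset\mathfrak m$, non-degeneracy gives $zM=0$. So $\mathfrak mM$ is isotropic for the form $\tau(uv)$, and its orthogonal complement is the subspace $M_0$ killed by $\mathfrak m$. Choose a complement $T$ of $\mathfrak mM$ in $M_0$, and an isotropic complement $U$ of $\mathfrak mM$ in $T^\perp$. Then $\mathfrak mM\cong U^*$, and the products are as stated. Condition 1 follows from $U\cap M_0=0$, and condition 2 is associativity. Conversely, adding a summand $T$ to (5) preserves associativity, because $zM=0$.

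Suppose that $\beta=f\,w$ takes values in a line. If $w$ is null, condition 2 is empty. Otherwise it forces $f$ to have rank one.

Suppose now that the values of $\beta$ span $W$. Write $\beta=\beta_1w_1+\beta_2w_2$ in an orthogonal basis, and regard the independent forms $\beta_i$ as maps $U\to U^*$. Condition 2 becomes

$$
c_1\Lambda^2\beta_1+c_2\Lambda^2\beta_2=0 ,
$$

where $\Lambda^2\beta_i$ is the matrix of $2\times2$ minors. If both terms vanish, then both forms have rank one, and $\dim U=2$ by condition 1. Otherwise the two forms have the same image, so they are invertible by condition 1, and $\beta_2^{-1}\beta_1$ preserves every plane in $U$. For $\dim U\ge3$ this would make $\beta_1$ and $\beta_2$ proportional. So again $\dim U=2$.

The kernel of $\beta:S^2U\to W$ is thus a line. In suitable coordinates it is spanned by one of the operators $\partial_1\partial_2$, $\partial_1^2+\partial_2^2$ or $\partial_2^2$, and this operator annihilates $\Phi$. Hence $\Phi$ is, respectively,

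$$
au_1^4+bu_2^4,\qquad\mathrm{Re}\big(c(u_1+iu_2)^4\big),\qquad u_1^3(au_2+bu_1).
$$

The form that $\Phi$ induces on $S^2U$ has rank two, so these normalize to the listed quartics. The quotient of $S^2U$ by the radical of this form is isometric to $W$. This fixes $\beta$ up to an isometry and gives the conditions on the signature. ∎

By Witt's theorem, $w$ has finitely many positions up to automorphisms. The quadratic forms on $U$ and $T$ have finitely many signatures. The list is therefore finite for each $\mathcal N$.

Finally, let $A=\mathsf D_{s+2}$ with $s$ odd, $y^2=x^s$, and let $\tau$ be the coefficient of $x^s$.

**Proposition 7.** *Every non-free extension of $\mathsf D_{s+2}$ with $s$ odd is a direct sum of cyclic $K[x]$-modules with generators $\theta_i$ and dimensions $\lambda_i\le s$, with*

$$
\theta_i\theta_j=\sigma_i\delta_{ij}\,x^{s+1-\lambda_i}+\mu_{ij}\,y,\qquad y\theta_i=\sum_j\mu_{ij}\,\sigma_j\,x^{\lambda_j-1}\theta_j . \tag{6}
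$$

*Up to equivalence, one of the following holds, and all of them occur.*

- *All pairs $i\neq j$ satisfy $\lambda_i+\lambda_j\le s+1$, and $\mu=0$.*
- *All pairs satisfy the same bound, and $\mu_{ij}=b_ib_j$. The vector $b\ne0$ is supported on the generators of a single dimension $k$. It is fixed by its norm $\sum_i\sigma_ib_i^2\in\{1,-1,0\}$, which must be $0$ if $k=1$.*
- *One pair has $\lambda_1+\lambda_2=s+2$ with $\lambda_1>\lambda_2$, and all other pairs satisfy the bound. The matrix $\mu$ is supported on this pair, where it equals $\left(\begin{smallmatrix}-\sigma_1\sigma_2&0\\0&1\end{smallmatrix}\right)$ or, only if $\sigma_1=\sigma_2$, $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.*

*Proof.* As a vector space $A=\mathsf A_{s+1}\oplus Ky$, so we can write $uv=(u,v)+\mu(u,v)y$. Since $xy=0$, the form $(\,,)$ is $\mathsf A_{s+1}$-bilinear and $\mu$ descends to $M/xM$. Since $\tau(y)=0$, the form $(\,,)$ is non-degenerate. Lemma 4 gives the first equation in (6), with $\lambda_i\le s$ because no product is a unit. The identity $\tau((yu)v)=\mu(u,v)$ gives the second.

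Conversely, (6) defines an $A$-module with an $A$-bilinear product exactly when $y^2$ acts as $x^s$, that is, as zero:

$$
\sum_{j:\ \lambda_j=1}\mu_{ij}\,\sigma_j\,\mu_{jk}=0 . \tag{7}
$$

By non-degeneracy, the remaining associativity condition is $(\theta_i\theta_k)(\theta_j\theta_l)=(\theta_i\theta_l)(\theta_j\theta_k)$. It reads

$$
\sigma_i\sigma_j(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk})\,x^{2s+2-\lambda_i-\lambda_j}+(\mu_{ik}\mu_{jl}-\mu_{il}\mu_{jk})\,x^s=0 . \tag{8}
$$

Thus $\lambda_i+\lambda_j\le s+2$ for $i\ne j$. Call a pair *critical* if equality holds. By (8), the matrix $\Lambda^2\mu$ is diagonal, and its non-zero entries are at the critical pairs.

If there is no critical pair, $\mu$ has rank at most one. Otherwise we use the fact that the image of $\Lambda^2\mu$ is $\Lambda^2(\mathrm{im}\,\mu)$. It implies that $\mu$ is supported on the indices occurring in critical pairs, and that any two of these indices form a critical pair. Three such indices would all have $\lambda=(s+2)/2$, which is impossible for odd $s$. So there is exactly one critical pair, and the determinant of $\mu$ on it is $-\sigma_1\sigma_2$.

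Three changes of basis preserve the form of (6).

- *Rotations.* Generators of equal dimension can be mixed by the orthogonal group of their signs $\sigma_i$.
- *Shears.* For $\lambda_i>\lambda_j$ and $c\in K$, the elements $\theta_i+c\theta_j$ and $\theta_j-c\sigma_i\sigma_jx^{\lambda_i-\lambda_j}\theta_i$ are orthogonal for $(\,,)$. Their norms are restored by multiplying with units equal to 1 modulo $x$. On $M/xM$ this operation is $\theta_i\to\theta_i+c\theta_j$.
- *Scalings.* The replacement $x\to t^2x$, $y\to t^sy$, $\theta_i\to t^{s+1-\lambda_i}\theta_i$ multiplies $\mu_{ij}$ by $t^{s+2-\lambda_i-\lambda_j}$. For $\lambda_i=\lambda_j$ the exponent is odd, so this factor can be any non-zero number.

Suppose that $\mu_{ij}=c\,b_ib_j$ has rank one, and let $k$ be the smallest dimension at which $b$ has a non-zero component. Shears remove the components at larger dimensions. We normalize the norm of $b$ to $\pm1$ or $0$, and a scaling sets $c=1$. By Witt's theorem, the rotations act transitively on the non-zero vectors of a given norm. Equation (7) requires the norm to vanish if $k=1$, and is automatic otherwise.

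Suppose that there is a critical pair. If $\mu_{22}\neq0$, a shear sets $\mu_{12}=0$ and a scaling sets $\mu_{22}=1$. If $\mu_{22}=0$, then $\mu_{12}^2=\sigma_1\sigma_2$. A shear then sets $\mu_{11}=0$, and the sign of $\theta_1$ sets $\mu_{12}=1$. In both cases (7) holds, because $\lambda_2=s+2-\lambda_1\ge2$. ∎

The lists of Propositions 5–7 are finite for each $\mathcal N$. This completes the proof of Theorem 3.

A Frobenius algebra of real dimension $n\le4$ has only factors of type $\mathsf A$ or $\mathsf D_4^\pm$. Propositions 5 and 6 therefore give all non-degenerate superalgebras with at most four vectors, for every $\mathcal N$.

Continuous families start at $n=5$. For example, take vectors $J,P,P',Z,Z'$ whose only non-zero commutators, besides those with $J$, are

$$
[P_a,P_b]=[P'_a,P'_b]=[Z_a,Z_b]=\epsilon_{abc}Z'^c .
$$

This algebra is resonant, and family (c) gives it a continuum of non-isomorphic extensions with $\mathcal N=4$. There are only countably many finite semigroups, so all but countably many of these extensions are not semigroup expansions of the Lorentz superalgebra.

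## 4. Supergravity and supersymmetric actions

In this section we construct the CS actions for all these superalgebras at once. The gauge connection is $\Omega^aJ_a+\Psi^\alpha Q_\alpha$, where the one-form $\Omega^a$ takes values in $A$ and the one-form $\Psi$ takes values in $M$. By (1) and (2), the most general CS action is $\tau$ applied to the action of the Lorentz superalgebra:

$$
I_{CS}=\frac k{4\pi}\int\tau\Big(\Omega^ad\Omega_a+\tfrac13\epsilon_{abc}\Omega^a\Omega^b\Omega^c+c_0\,\bar\Psi\big(d+\tfrac12\Omega^a\gamma_a\big)\Psi\Big). \tag{9}
$$

The non-zero constant $c_0$ depends only on the spinor conventions. When (2) is non-degenerate, the field equations set all curvatures to zero.

For the $JPZ+Q$ content, denote by $1,P,Z$ the corresponding basis of $A$. Then $\Omega^a=\omega^a+e^aP+h^aZ$, and the three couplings are $\alpha_0=\tau(1)$, $\alpha_1=\tau(P)$ and $\alpha_2=\tau(Z)$. Each term of the action is weighted by $\tau$ of the corresponding product. In particular, the gravitino kinetic term is weighted by $\tau(q)$.

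Following [8], we call the theory a supergravity when fermions appear in the Einstein-Hilbert sector $\alpha_1$. For the superalgebras (4) with $n\ge2$, put $\alpha_k=\tau(x^k)$. The invariant tensor is non-degenerate exactly when $\alpha_{n-1}\ne0$. The fermions of the $i$-th part enter the sectors $\alpha_k$ with $k\ge n-\lambda_i$. They reach $\alpha_1$ only if $\lambda_i\ge n-1$, and then (3) leaves two possibilities.

**Corollary 8.** *The non-degenerate supergravities with bosonic algebra $\mathfrak B_{n+1}$ are exactly those with partitions $(n)$ and $(n-1,1^k)$. They require at least $n-1$ spinor charges.*

For $n=3$ this recovers the known need for a second charge in Maxwell supergravity [8, 19].

### 4.1 Flat limit and Inönü-Wigner contraction

In [8] the non-standard Maxwell theory is obtained as a flat limit of the Soroka-Soroka one. We can determine how far this extends.

**Proposition 9.** *The superalgebra (4) is a contraction of a direct sum of copies of $\mathfrak{osp}(1|2)$ and $\mathfrak{so}(2,1)$ if and only if $\mathcal N\le n$. In that case its CS action is the limit of an action for the direct sum.*

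*Proof.* Such a direct sum has at least as many vectors as spinors, so the condition is necessary. Conversely, let $\mathcal N\le n$. Choose disjoint subsets $S_i\subset\{1,\dots,n\}$ of sizes $\lambda_i$, and put

$$
p=\prod_{k=1}^n\Big(x-\frac k\ell\Big),\qquad p_i=\prod_{k\in S_i}\Big(x-\frac k\ell\Big).
$$

Define

$$
A=\mathbb R[x]/(p),\qquad M=\bigoplus_i\big(\mathbb R[x]/(p_i)\big)\theta_i,\qquad\theta_i\theta_j=\sigma_i\delta_{ij}\,p/p_i .
$$

This product is associative because $p_j$ divides $p/p_i$ for $j\ne i$. At finite $\ell$ the algebra splits over the $n$ roots of $p$. Each root in some $S_i$ contributes $\mathfrak{osp}(1|2)$, and each other root contributes $\mathfrak{so}(2,1)$.

The parameter $\ell$ can be absorbed by rescaling $x$ and the $\theta_i$. In the basis $x^k$, $x^k\theta_i$ the structure constants are polynomials in $1/\ell$, and they tend to (4) as $\ell\to\infty$. Keeping $\tau(x^k)$ fixed for $k<n$, the action (9) converges as well. ∎

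### 4.2 Internal generators

Partitions that violate the second inequality in (3) can still be realized if scalar generators are allowed, as in the extended models of [10, 20].

Take any signed partition with $r$ parts $\lambda_i\le n$, and put $a_i=n-\lambda_i$. Consider $\mathfrak{osp}(r|2)$ with signature $(\sigma_i)$ and generators $J$, $Q^i$, $T^{ij}$. With $x=t^2$, the elements

$$
J\otimes x^k,\qquad Q^i\otimes t^{a_i}x^k,\qquad T^{ij}\otimes t^{a_i+a_j}x^k\qquad(k\ge0)
$$

span a subalgebra of $\mathfrak{osp}(r|2)\otimes\mathbb R[t]$. The coefficient of $x^{n-1}$ in the supertrace form is an invariant form on it, and we divide by the radical of this form.

The quotient is non-degenerate. It contains $\mathfrak B_{n+1}$, has $\lambda_i$ spinors for each part, and has exactly

$$
\sum_{i<j}\max(0,\;\lambda_i+\lambda_j-n)
$$

scalars. The scalars disappear precisely when (3) holds, and the quotient is then (4).

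## 5. Conclusions

We have classified the supersymmetric extensions of resonant algebras without fixing the generator content. With one charge, they are described by socle elements, and the nine known $JPZ+Q$ tables reduce to five of the six isomorphism classes. With any number of charges, the non-degenerate extensions are finite in number for each $\mathcal N$ exactly when the local factors are of type $\mathsf A_n$, $\mathsf D_4$ or $\mathsf D_{\rm odd}$. We have listed the extensions in these cases and constructed a continuous family in every other case.

Several questions remain. The lists of Propositions 6 and 7 are exhaustive, but we have not removed every repetition from them. For $\mathcal N>1$, degenerate superalgebras are covered by Theorem 1 but are not listed. With scalar generators we have given a construction and no classification. Also, equivalent superalgebras can have different gravitational interpretations, depending on which field is taken as the dreibein [11].

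Our arguments use the fact that, in three dimensions, translations transform in the adjoint representation of the Lorentz algebra. It would be interesting to find the analogue of Theorem 3 in four dimensions, where this is no longer the case.
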